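# Independent fluid-selected images in 3D photonic crystals with depth-varying surface functionalization

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show theoretically that a structurally uniform porous photonic crystal can display N arbitrary images in N liquids, without cross-talk and at a brightness independent of N. The design uses N+1 patterned layers of pores, within two of the minimum, whereas chemistry patterned only in the plane must lose brightness as 1/N.

The color of a three-dimensional photonic crystal (PC) [1] fades when liquid enters its pores. Burgess et al. used this effect to hide patterns in silica inverse opals [2], silanizing different regions so that different solvents infiltrate them [3,4]. Later work added vertical wettability gradients, which let a liquid set the depth of filling and hence the color [5], as well as arrays of such gradients [6] and a percolation description of partial filling [5,7]. Wetting contrast has also been used in stamped colloidal crystals [8], and a structurally patterned metasurface has displayed two holograms, one in air and one in water, at different wavelengths [9]. The wetting-based films share a restriction. Along a series of increasingly wetting liquids, each liquid fills every pore that its predecessors filled, so each pattern is drawn on top of the earlier ones. We know of no earlier design that removes those patterns without dividing the available contrast among the images.

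Here we remove this restriction by storing each image in the corrugation of the wetting front. Each successive liquid advances the mean front by one layer of pores, erasing the previous corrugation and creating a new one. One layer shifts the phase of the reflected light by nearly a quarter cycle, so the corrugation can redirect almost all of the Bragg reflection. We give the chemical pattern, derive its optical response, and compare it with upper bounds on what other designs can achieve. All results are analytical, and we report no experiments or simulations.

Consider an fcc inverse opal with close-packed layers of spacing $d$, numbered $j=1,2,\dots$ below the open half-pores at the surface. A meniscus passes into an empty pore when its contact angle is smaller than the re-entrant angle of the connecting neck [5,7]. We take $N$ liquids and $N+1$ optically negligible surface functionalities, ordered so that *liquid $k$ enters a pore of functionality $c$ from a filled neighbor if and only if $c\le k$*. Displaced air is assumed to escape or dissolve. Random departures from this rule are treated below.

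Let $f_1,\dots,f_N$ be arbitrary images, each equal to 0 or 1 on every pixel, and put $f_0=f_{N+1}=0$. Gray levels can be obtained by halftoning. Divide the film into alternating stripes of equal width, labeled $\sigma=\pm1$. Each stripe is many pores wide, and each pixel contains a whole number of stripe pairs. For $1\le j\le N+1$, give layer $j$ the functionality

$$c_j=\begin{cases} j-f_{j-1}, & \sigma=+1,\\ j+f_j, & \sigma=-1.\end{cases}\tag{1}$$

Beneath these layers lies a base of $M$ layers with functionality $N+1$, which none of the liquids enters. Fig. 1A shows an example.

Now immerse the film in liquid $k$. On a stripe with $\sigma=+1$, all layers $j\le k$ admit the liquid, layer $k+1$ admits it exactly when $f_k=1$, and no deeper layer does. On a stripe with $\sigma=-1$, all layers $j\le k-1$ admit it, layer $k$ admits it exactly when $f_k=0$, and no deeper layer does. In both cases the admitting pores form a block connected to the surface, so they all fill. The remaining pores cannot be entered from any direction. The number of filled layers is therefore

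$$m_k(x,y)=k+\sigma(x)\,f_k(x,y).\tag{2}$$

The front is flat where $f_k=0$ and forms a square grating two layers deep where $f_k=1$ (Fig. 1B). *No other image appears in Eq. (2).* Changing the other $N-1$ images leaves the refractive index of the immersed film unchanged at every point. Cross-talk thus vanishes at every wavelength, angle and polarization, including at pixel edges, with no approximation to Maxwell's equations. The dry film is blank. Since $m_{k+1}\ge m_k$, the images can also be read in increasing order without drying in between.

```
            (A) functionality   (B) liquid 1    liquid 2    liquid 3
stripe          +  -  +  -          + - + -     + - + -     + - + -

layer 1         1  2  1  2          # . # .     # # # #     # # # #
layer 2         1  2  1  2          # . # .     # # # #     # # # #
layer 3         3  4  3  4          . . . .     . . . .     # . # .
layer 4         3  4  3  4          . . . .     . . . .     # . # .
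base            4  4  4  4          . . . .     . . . .     . . . .

front                               grating      flat       grating
```

| (C) Liquid index $n$ | 1.33 | 1.36 | 1.41 | 1.45 | 1.48 |
|---|---|---|---|---|---|
| Phase per layer $\varphi$ | 72° | 79° | 91° | 100° | 107° |
| $\sin^2\varphi$ | 0.91 | 0.97 | 1.00 | 0.97 | 0.91 |

**Figure 1** - (A) Cross-section of one pixel for $N=3$ and $(f_1,f_2,f_3)=(1,0,1)$, with functionalities assigned by Eq. (1). (B) Filled (#) and empty (.) pores in each liquid. The grating appears, vanishes and reappears, although no pore ever empties. (C) Phase step from Eq. (6), and the corresponding fraction of the Bragg reflection that the grating redirects.

To find the brightness, we illuminate the film at normal incidence, at a wavelength $\lambda$ inside the stop gap of the dry crystal and outside that of the wet crystal. We make two standard approximations. Each layer is treated as a lossless wet or dry slab, with an arbitrary index profile in depth. Each stripe reflects as an unbounded film would, which requires it to be wide compared with $\lambda$ and with the penetration depth of the light.

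Let $K$ be the Bloch wavenumber of the wet crystal, and put $\varphi=2Kd-2\pi$. For a front below layer $m$, let $g_m$ be the ratio of the upward to the downward wet Bloch amplitude at the front. Passivity gives $|g_m|\le1$. At the top of the crystal this ratio becomes $z_m=g_me^{im\varphi}$. In the liquid above, the downward Bloch wave matches onto incident and reflected plane waves with amplitudes $(1,\rho)$, where $|\rho|<1$. By time reversal, the upward Bloch wave matches onto $(\bar\rho,1)$. The reflection amplitude $r_m$ of the film therefore satisfies

$$r_m=\frac{\rho+z_m}{1+\bar\rho z_m},\qquad |r_m-z_m|=\frac{|\rho-\bar\rho z_m^2|}{|1+\bar\rho z_m|}\le\frac{2|\rho|}{1-|\rho|}.\tag{3}$$

This includes all multiple reflections in the wet layers, however many there are. The constant $\rho$ is the weak reflection amplitude of a fully infiltrated semi-infinite crystal, and it vanishes at index matching.

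Write $R=|g_k|^2$ for the reflectance of the dry part of the crystal, and define

$$\xi=\max_\pm|g_{k\pm1}-g_k|+\frac{2|\rho|}{1-|\rho|}.$$

By Eq. (3), $r_m$ differs from $g_ke^{im\varphi}$ by at most $\xi$ for $m=k-1,k,k+1$. Inside the stop gap, the transfer matrix of a dry layer has one growing and one decaying eigenvector. Hence $g_m$ converges geometrically, as dry layers are added, to the totally reflecting value for a semi-infinite crystal. At least $M$ layers are always dry, so both $1-R$ and the first term of $\xi$ are exponentially small in $M$, uniformly in $N$ and $k$.

A pixel with $f_k=0$ is laterally uniform. It has no diffracted orders, and its specular amplitude is at least $\sqrt R-\xi$. A pixel with $f_k=1$ reflects the field

$$\tfrac12(r_{k+1}+r_{k-1})+\tfrac12\,\sigma(x)\,(r_{k+1}-r_{k-1}).\tag{4}$$

Because $\sigma$ has zero mean and unit modulus, the first term is the specular wave and the second contains all the diffracted orders. Their power fractions, $S$ and $B$, obey

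$$\sqrt S\le\sqrt R\,|\cos\varphi|+\xi,\qquad \sqrt B\ge\sqrt R\,|\sin\varphi|-\xi.\tag{5}$$

*These bounds do not deteriorate as $N$ grows.* With the specular beam blocked, image $k$ appears bright on black. In the specular direction it appears dark on the structural color. Either view needs directional illumination. For example, a stripe period of 20 µm deflects green light by 1.6° in air.

We estimate $\varphi$ from the mean permittivity, taking a pore fraction of 0.74 and a silica index of 1.45. The dry and wet indices are then given by $n_d^2=0.547+0.74$ and $n_w^2=0.547+0.74n^2$, where $n$ is the index of the liquid. At the dry Bragg wavelength $\lambda=2n_dd$, with $K\approx2\pi n_w/\lambda$,

$$\varphi\approx2\pi\left(\frac{n_w}{n_d}-1\right).\tag{6}$$

The result is independent of pore size. It gives $\sin^2\varphi>0.9$ throughout $1.33\le n\le1.48$ (Fig. 1C), a range that includes water, ethanol, isopropyl alcohol and acetone.

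No design based on regions that fill completely or not at all, as in [3], can keep its brightness in this way. We make the comparison for liquids with equal optical constants, a good approximation for ethanol-water mixtures. Suppose first that the observer simply sees the average reflectance of each pixel, which can only fall as $k$ increases. Let image $k$ have bright and dark levels $I_k^+$ and $I_k^-$. A pixel that is dark in image $k$ and bright in image $k+1$ forces $I_{k+1}^+\le I_k^-$. It follows that $\sum_k(I_k^+-I_k^-)\le I_1^+-I_N^-\le R$. Some image therefore has contrast at most $R/N$, however the pixels are subdivided.

Diffractive readout of such a film does not escape this scaling. Its reflected field is $u_k=r_{\rm dry}+\Delta\,\mathbf 1_{W_k}$, where $\Delta=r_{\rm wet}-r_{\rm dry}$ and the wet areas satisfy $W_1\subseteq\dots\subseteq W_N$. Let $W_0$ be empty and $W_{N+1}$ be the whole film, whose area we normalize to 1. Any fixed passive viewing system acts as a linear operator $P$ of norm at most 1, and delivers the mean brightness $\|Pu_k\|^2$.

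A scheme for arbitrary images must handle the test sequence in which odd images are entirely bright, with brightness at least $B$, and even images are entirely dark, with brightness at most $b<B$. Suppose that the two uniform states are dark as well. For odd $k$, the field $u_k-\frac12(u_{k-1}+u_{k+1})$ has modulus $|\Delta|/2$ on $W_{k+1}\setminus W_{k-1}$ and vanishes elsewhere. Applying $P$ and the triangle inequality gives

$$\sqrt B-\sqrt b\le\tfrac12|\Delta|\sqrt{\operatorname{area}(W_{k+1}\setminus W_{k-1})}.$$

These $\lceil N/2\rceil$ sets are disjoint, so squaring and summing yields

$$\left(\sqrt B-\sqrt b\right)^2\le\frac{|\Delta|^2}{4\lceil N/2\rceil}.\tag{7}$$

If the uniform states need not be dark, exchanging the roles of odd and even images gives the same bound with $\lfloor(N-1)/2\rfloor$ in place of $\lceil N/2\rceil$, for $N\ge3$.

For ten images on a black background, with non-reflecting wet regions ($|\Delta|^2=R$), Eq. (7) allows a brightness of at most $0.05R$. At $n=1.36$, Eq. (5) gives $0.97R$ when $\xi$ is negligible, about 19 times more. It still gives more than $0.77R$ when $\xi=0.1\sqrt R$. The advantage grows in proportion to $N$.

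The bound (7) is sharp, and our pattern attains it when laid in the plane. Divide each pixel into $N+1$ equal bands running across the stripes, and give band $j$ the functionality (1) through the whole thickness of the film. View the film through a spatial filter that removes the part of the field that is constant along the bands. By Eq. (2), every band is uniform when $f_k=0$, so the pixel is black. When $f_k=1$, bands $k$ and $k+1$ are wet on one set of stripes and dry on the other. A fraction $2/(N+1)$ of the pixel then diffracts with efficiency $|\Delta|^2/4$, so $B=|\Delta|^2/[2(N+1)]$. This equals the bound for odd $N$ and is $N/(N+1)$ of it for even $N$. This dimmer version is also free of cross-talk, and it needs only in-plane masking of the kind used in [3,4].

The depth-varying design is also nearly as thin as possible. In the limit $\xi\to0$, any scheme that uses fronts $m_1(x,y)\le\dots\le m_N(x,y)$ reflects the fields $u_k=\sqrt R\,e^{i\varphi m_k}$, up to a constant phase. Apply the test sequence with $b=0$ and $B=\eta R$. Of any two consecutive fields, one is annihilated by $P$, so only the component of the other that is orthogonal to it can be seen. Writing $p=m_{k+1}-m_k$ and using brackets for area averages, we obtain

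$$\eta\le1-|\langle e^{i\varphi p}\rangle|^2,\qquad\text{and hence}\qquad\langle1-\cos\varphi p\rangle\ge1-\sqrt{1-\eta}.$$

Put $\mu=\max(1,\,1-\cos\varphi)$. Then $1-\cos\varphi p\le\mu p$ for every integer $p\ge0$: this is immediate for $p=0$ and $p=1$, and for $p\ge2$ the left side is at most 2. Summing over the $N-1$ steps, the number of layers $L$ swept by the front satisfies

$$L\ge\langle m_N-m_1\rangle\ge(N-1)\,\frac{1-\sqrt{1-\eta}}{\mu}.\tag{8}$$

At $\varphi=90^\circ$, full brightness thus requires at least $N-1$ layers, and Eq. (1) achieves it with $N+1$. At least $N-1$ functionalities are needed too, since each of the $N-1$ steps must fill new pores.

The pattern could be written entirely from the top surface. Start with functionality $N+1$ everywhere. Then, for $k=N,N-1,\dots,1$, strip the coating down to the depth $m_k(x,y)$ and apply functionality $k$. Each pore ends with the label of the last step that reached it, so liquid $k$ is admitted down to the depth $\max_{i\le k}m_i$. Every non-decreasing sequence of fronts can be realized in this way. For example, take $m_k=3(k-1)+s_k(x,y)$ with arbitrary $s_k\in\{0,1,2,3\}$. At $\varphi=90^\circ$, this gives each liquid its own four-level phase hologram.

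Depth-selective functionalization has been demonstrated in porous films [5,10], but to our knowledge not with the single-layer precision that Eq. (1) requires. Spacer layers make the absence of cross-talk insensitive to this precision. Suppose that each writing step errs by at most $E$ layers, and aim for $m_k=hk+\sigma f_k$ with $h=2E+2$. Even if the masks are not registered to one another, each written depth exceeds the preceding one by at least $h-2-2E=0$. The region that admits liquid $k$ is then set by step $k$ alone. A writing error can dim or speckle its own image, but it cannot bring another image into view.

Random neck angles also cause only local defects in the filling. Take the angles to be independent. Let $\varepsilon$ bound the probability that a neck lets liquid into a pore meant to stay dry. Call a neck closed if its angle is below the largest contact angle in the region meant to fill, and let $q$ bound the probability of this event.

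A wrongly filled pore is the end of a self-avoiding path that leaves the intended region and stays outside it. Each pore has 12 neighbors, so at most $11^{\ell-1}$ such paths of length $\ell$ begin at a given neck, and each is passable with probability at most $\varepsilon^\ell$. A flat front has three downward necks per pore. For $\varepsilon<1/11$, the expected number of wrongly filled pores per pore of the front is therefore at most $3\varepsilon/(1-11\varepsilon)$.

For a wrongly empty pore above a flat front, we use a Peierls argument [11] in an inclined close-packed plane through that pore. The necks in this plane form a strip of triangular lattice. The pore must be cut off from the surface by a self-avoiding contour on the dual honeycomb lattice that crosses only closed necks. For $q<1/2$, infinite contours have probability zero, so the contour either closes on itself or has both ends on the front. Its length $\ell$ is at least 4, because four edge-disjoint paths join the pore to the surface. It crosses a fixed straight chain from the pore to the surface within $\ell$ necks of the pore. There are at most $\ell$ choices for that neck, $\ell$ for its position along the contour, and $2^{\ell-1}$ for the remaining steps. The probability that the pore stays empty is thus at most $\sum_{\ell\ge4}\ell^2\,2^{\ell-1}q^\ell$, at any depth.

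Typical films have neck angles with mean 19.6° and standard deviation 3.2° [7]. For a normal distribution, contact angles of at most 14° in admitting pores and at least 28° in the others give $q<0.05$ and $\varepsilon<0.005$. On average, fewer than one intended pore in a thousand then stays empty, and the excess liquid amounts to less than 0.02 of a layer. We have not calculated the diffuse scattering from these defects, which could carry a residual trace of other images.

These contact-angle margins are what limit $N$ in practice. As a rough guide, the Girifalco-Good relation between contact angle and surface tension, $1+\cos\theta\propto\gamma^{-1/2}$ [12], turns them into steps of about 10% in $\gamma$. That would allow about a dozen liquids between water and ethanol, given a matching set of coatings.

In summary, the one-way progress of wetting does not require the displayed patterns to accumulate or to share their contrast. Within the stated wetting and optical models, a uniform inverse opal with $N+1$ patterned layers shows any $N$ images separately, each at nearly the full Bragg reflectance, and is blank when dry. The in-plane version of the same pattern reaches the optimal $1/N$ brightness for films whose regions fill completely or not at all. Writing the chemistry with layer-scale depth control remains the main experimental task. Since the argument uses only ordered wetting thresholds and a phase shift per filled layer, it should also apply to other porous reflectors that pin a wetting front.

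**Acknowledgements:**

The material platform and the wetting rule are due to Burgess and co-workers [3-7], who also introduced liquid-dependent filling depths [5]. Switching a pixel between a mirror and a quarter-wave grating is the principle of the grating light valve [13], and images in the zero order of a phase grating go back to Knop [14]. Representing fresh data with irreversible changes is the idea behind write-once-memory codes [15]. The argument for Eq. (8) adapts that of Margolus and Levitin [16].

**References:**

1. E. Yablonovitch, *Phys. Rev. Lett.* **58**, 2059 (1987); S. John, *Phys. Rev. Lett.* **58**, 2486 (1987).
2. B. Hatton, L. Mishchenko, S. Davis, K. H. Sandhage, J. Aizenberg, *PNAS* **107**, 10354 (2010).
3. I. B. Burgess, L. Mishchenko, B. D. Hatton, M. Lončar, J. Aizenberg, arXiv:1012.1027 (2010).
4. I. B. Burgess et al., *J. Am. Chem. Soc.* **133**, 12430 (2011).
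5. I. B. Burgess et al., *ACS Nano* **6**, 1427 (2012).
6. K. P. Raymond et al., *Lab Chip* **12**, 3666 (2012).
7. I. B. Burgess et al., *Sci. Rep.* **6**, 19542 (2016); arXiv:1505.07845.
8. T. Ding, S. K. Smoukov, J. J. Baumberg, *Nanoscale* **7**, 1857 (2015).
9. L. Yan, J. Xiao et al., "Two-tier manipulation of holographic information," *Opt. Express* **30** (2022).
10. T. D. Lazzara, T.-T. Kliesch, A. Janshoff, C. Steinem, *ACS Appl. Mater. Interfaces* **3**, 1068 (2011).
11. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
12. L. A. Girifalco, R. J. Good, *J. Phys. Chem.* **61**, 904 (1957).
13. O. Solgaard, F. S. A. Sandejas, D. M. Bloom, *Opt. Lett.* **17**, 688 (1992).
14. K. Knop, *Opt. Commun.* **18**, 298 (1976).
15. R. L. Rivest, A. Shamir, *Inf. Control* **55**, 1 (1982).
16. N. Margolus, L. B. Levitin, *Physica D* **120**, 188 (1998).
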